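\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\Hess}{\operatorname{Hess}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[On combinations of Finsler metrics]{On the combinations of Finsler metrics\\ and one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A homogeneous function $L$ of $n$ Finsler metrics and $m$ one-forms defines a new metric, and Javaloyes and S\'anchez gave three conditions on $L$ which suffice for its strong convexity. Many examples violate them, and are strongly convex only because their ingredients satisfy suitable bounds.

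We find the necessary and sufficient condition on $L$ for all $n$ and $m$, every dimension $N\geq2$ and any compact family of quadratic bounds. It contains the Javaloyes--S\'anchez theorem, its converse and the Chern--Shen criterion. For a given pair of Riemannian metrics it leads to a single inequality. We also show that the construction admits no local generalization: any local rule which turns Finsler metrics into a Finsler metric has order zero and, under a natural invariance, it is one of these combinations. No continuity of the rule is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Most Finsler metrics which can be handled explicitly are assembled from simpler objects. Those of Randers, Kropina and Matsumoto come from a Riemannian metric and a one-form, while others use several metrics at once \cite{AB,CLMP}. Javaloyes and S\'anchez \cite{JS} placed all of them in one scheme,
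\begin{equation}\label{comb}
F(v)^2=L\big(F_1(v),\dots,F_n(v),\beta_{n+1}(v),\dots,\beta_{n+m}(v),\pi(v)\big),
\end{equation}
where the $F_k$ are conic Finsler metrics on a manifold $M$, the $\beta_\mu$ are one-forms, $\pi:TM\to M$ is the projection and $L$ is positively homogeneous of degree two. Their main result \cite[Theorem 4.1]{JS} states that $F$ is strongly convex wherever
\begin{itemize}
\item[(A)] $L_{,k}\geq0$ for $k=1,\dots,n$,
\item[(B)] $\Hess L$ is positive semi-definite, and
\item[(C)] $L_{,1}+\dots+L_{,n}>0$.
\end{itemize}

These conditions miss simple examples. For two Riemannian norms, $\alpha_2^2/\alpha_1$ violates (A) and $\sqrt{\alpha_1\alpha_2}$ violates (B), although both are Finsler metrics when $\alpha_1$ and $\alpha_2$ are close. The exact criteria known to us concern special cases. For $n=m=1$ there are the criterion of Chern and Shen \cite[Lemma 1.1.2]{CS} and its pointwise version \cite[Corollary 4.25]{JS}. Sadeghzadeh and Rajabi \cite{SR} treat one Riemannian metric and two forms. For one Minkowski norm and several forms, Rovenski and Walczak \cite{RW} give sufficient conditions. For two Riemannian metrics, the answer is known for the functions in \cite{AB,LS} and for metrics adapted to an orthogonal splitting \cite{DX}.

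Our first purpose is to replace (A)--(C) by a necessary and sufficient condition, for any number of metrics and forms, which takes into account the bounds available on them. The second is to decide whether there are local ways of producing Finsler metrics other than \eqref{comb}.

In Section \ref{s2} we introduce {\em quadratic bounds}, such as $\|\beta\|<b$ or the pinching of one fundamental tensor by another. We then determine which first and second derivatives are compatible with a family of bounds (Lemma \ref{jets}).

In Section \ref{s3} we obtain the criterion (Theorem \ref{main}). Its proof uses convex duality in place of the usual computation of a determinant. In the absence of bounds it reduces to (A)--(C), so these conditions are necessary as well. We make it explicit for one metric with several forms and for two metrics. For a {\em given} pair of Riemannian metrics, strong convexity turns out to be equivalent to one inequality, which involves only their extreme ratios (Theorem \ref{two}). Such a result cannot hold for three metrics (Example \ref{three}); we leave open whether it holds for a given pair together with one-forms. An Appendix compares our criterion with the one of Chern and Shen.

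In Section \ref{s4} we consider arbitrary rules which assign a metric to $n$ metrics and are local on the slit tangent bundle. A priori, such a rule could use derivatives of any order and be discontinuous. We prove that it uses only the values of the metrics (Theorem \ref{zero}). If the forms are independent, $\dim M\geq m+2$, and the rule commutes with the automorphisms of $TM$ which preserve the forms, then it is exactly a combination \eqref{comb} with a smooth $L$ satisfying our criterion (Theorem \ref{class}). There are two precedents. Slov\'ak's nonlinear Peetre theorem \cite{Sl,NS} gives locally finite order for local operators which preserve smooth families. Gardner, Hug and Weil \cite{GHW} obtain pointwise formulas for the continuous $GL$-covariant operations between compact convex sets. Our argument uses neither result, and it needs no continuity.

\section{Bounding systems of metrics and one-forms}\label{s2}

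\subsection{Known notions}
Throughout, $\dim M=N\geq2$ and smooth means $C^\infty$. A {\em conic Finsler metric} is a smooth, positive and positively homogeneous function $F$ on an open conic set $A\subset TM\setminus0$ whose fundamental tensor $g_v=\frac12\Hess_vF^2$ is positive definite. Here derivatives are taken along the fibres. It is a {\em Finsler metric} if $A=TM\setminus0$, and a Finsler metric on a single vector space is a {\em Minkowski norm}. The angular metric is
\[
h_v=g_v-dF_v\otimes dF_v=F(v)\Hess_vF .
\]
It has $v$ in its kernel, and $g_v$ is positive definite if and only if $h_v$ is so on a complement of $v$.

A {\em system} $\F=(F_1,\dots,F_n,\beta_{n+1},\dots,\beta_{n+m})$ consists of $n\geq1$ conic Finsler metrics with a common domain and $m\geq0$ one-forms. We regard it as a map with values in $\R^n_+\times\R^m$, where $\R_+=(0,\infty)$. The index $k$ labels metrics, and $\mu,\nu$ label forms. A system on a vector space is {\em Euclidean} if all its norms are. We put
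\[
P_vw=d\F_v(w)\in\R^{n+m},\qquad \eta_v(w)=\big(h^1_v(w,w),\dots,h^n_v(w,w)\big)\in\R^n ,
\]
so that $P_vv=\F(v)$.

Let $B\subset\R^n_+\times\R^m$ be open and conic, and let $L:B\times M\to\R_+$ be smooth and positively homogeneous of degree two on $B$. Until Section \ref{s4} the base point is fixed, and we omit it. For $x\in B$ write
\[
a=a(x)=\big(L_{,1}(x)/x_1,\dots,L_{,n}(x)/x_n\big).
\]
By the chain rule, the fundamental tensor of \eqref{comb} at a vector with $\F(v)=x$ is
\begin{equation}\label{tensor}
2g_v(w,w)=a\cdot\eta_v(w)+\Hess L(P_vw,P_vw),
\end{equation}
which is the formula in \cite[Theorem 4.1]{JS}.

\begin{rem}
For one vector of one system, \eqref{tensor} leaves only linear algebra. Minimizing along the fibres of $P_v$, we see that $g_v$ is positive definite if and only if $a\cdot\eta_v$ is positive definite on $\ker P_v$ and
\[
\Hess L(\xi,\xi)+\min\{a\cdot\eta_v(w):P_vw=\xi\}>0
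\]
for all $\xi\neq0$ in the image of $P_v$. This test requires the full Hessians of all the $F_k$. What we seek is a condition on $L$ alone.
\end{rem}

\subsection{Quadratic bounds}
A {\em bound} is a quadratic form on $\R^{n+m}$ of the type
\[
q(x)=\sum_kc_kx_k^2+\sum_{\mu,\nu}d_{\mu\nu}x_\mu x_\nu ,
\]
and we write $c(q)=(c_1,\dots,c_n)$. For a system $\F$, half the Hessian of $q\circ\F$ at $v$ is
\begin{equation}\label{qhat}
\hat q_v(w)=\sum_kc_kg^k_v(w,w)+\sum_{\mu,\nu}d_{\mu\nu}\beta_\mu(w)\beta_\nu(w)=c(q)\cdot\eta_v(w)+q(P_vw).
\end{equation}

\begin{defi}
A {\em family of bounds} is a compact set $\Q$ of bounds which contains $x_1^2,\dots,x_n^2$ and admits some $e\in\R^n$ with $c(q)\cdot e>0$ for all $q\in\Q$. A system {\em obeys $\Q$ at $v$} if $\hat q_v$ is positive definite for all $q\in\Q$.
\end{defi}

For instance, $x_1^2-x_\mu^2/b^2$ expresses that the $g^1_v$-norm of $\beta_\mu$ is less than $b$, and $\kappa^2x_1^2-x_2^2$ expresses that $g^2_v<\kappa^2g^1_v$. Every system obeys $\Q_0=\{x_1^2,\dots,x_n^2\}$. The requirement on $e$ is mild: if a system obeys $\Q$ at $v$ and $w\neq0$ lies in the kernel of all the forms, we can take $e_k=g^k_v(w,w)$.

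Since $\hat q_v(v)=q(\F(v))$, a system obeying $\Q$ takes values in the open cone
\[
B_\Q=\{x\in\R^n_+\times\R^m:\ q(x)>0\text{ for all }q\in\Q\}.
\]
For $x\in B_\Q$ and $q\in\Q$, with $q(\cdot,\cdot)$ the polar form of $q$, define
\begin{equation}\label{perp}
q_x^\perp(\xi)=\min_{s\in\R}q(\xi+sx)=q(\xi)-\frac{q(x,\xi)^2}{q(x)} .
\end{equation}
This vanishes identically for $q=x_k^2$.

\begin{lemma}\label{jets}
Let $\beta_\mu$ be linear forms on a vector space $V$, and let $v,w\in V$ be independent. Take $x\in B_\Q$ and $\xi\in\R^{n+m}$ with $x_\mu=\beta_\mu(v)$ and $\xi_\mu=\beta_\mu(w)$, and take $\eta\in\R^n$. There is a system with these forms which obeys $\Q$ at $v$ and satisfies
\[
\F(v)=x,\qquad P_vw=\xi,\qquad\eta_v(w)=\eta
\]
if and only if
\begin{equation}\label{feas}
c(q)\cdot\eta+q^\perp_x(\xi)>0\qquad\text{for all }q\in\Q .
\end{equation}
In this case the system can be chosen Euclidean.
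\end{lemma}

\begin{proof}
By \eqref{qhat}, the left-hand side of \eqref{feas} is $\min_s\hat q_v(w+sv)$. This proves necessity.

Conversely, choose a Euclidean complement $Z$ of the plane spanned by $v,w$, and put
\[
F_k(sv+tw+z)^2=(sx_k+t\xi_k)^2+\eta_kt^2+Re_k|z|^2,\qquad z\in Z .
\]
On that plane, $\hat q$ equals $q(sx+t\xi)+t^2c(q)\cdot\eta$. It is positive definite by \eqref{feas} and $q(x)>0$, uniformly on the compact set $\Q$. The remaining terms of $\hat q$ are $R\,(c(q)\cdot e)|z|^2$ and terms which contain $z$ but not $R$. So all the forms $\hat q$ are positive definite for large $R$. Taking $q=x_k^2$ shows that each $F_k$ is a Euclidean norm, and the three required identities are read from its definition.
\end{proof}

\section{Characterizing strongly convex combinations}\label{s3}

\subsection{The criterion and its first consequences}

\begin{thm}\label{main}
Let $\Q$ be a family of bounds and $x\in B\cap B_\Q$. The following assertions are equivalent.
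\begin{enumerate}[(i)]
\item The fundamental tensor $g_v$ of \eqref{comb} is positive definite for every system, in any dimension, which obeys $\Q$ at $v$ and has $\F(v)=x$.
\item For some $N\geq2$, the same holds for the Euclidean systems on $\R^N$.
\item For each $\xi\in\R^{n+m}$ there are $q_1,\dots,q_J\in\Q$ and $\lambda_1,\dots,\lambda_J>0$, with $J\geq1$, such that
\begin{equation}\label{Q}\tag{Q}
a(x)=\sum_j\lambda_j\,c(q_j),\qquad \Hess L(\xi,\xi)\geq\sum_j\lambda_j\,(q_j)^\perp_x(\xi).
\end{equation}
\end{enumerate}
If $N\geq m+2$, the forms in (ii) can be fixed in advance, provided that they are linearly independent.
\end{thm}

\begin{proof}
Trivially (i) implies (ii).

Assume (iii). We have $g_v(v,v)=L(x)>0$. If $w$ is independent of $v$, apply \eqref{Q} to $\xi=P_vw$. By \eqref{tensor} and Lemma \ref{jets},
\[
2g_v(w,w)\geq\sum_j\lambda_j\big(c(q_j)\cdot\eta_v(w)+(q_j)_x^\perp(\xi)\big)>0 ,
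\]
and (i) follows.

Assume (ii), fix $\xi$, and put $\sigma=\Hess L(\xi,\xi)$. We can choose forms and independent vectors $v,w$ with $\beta_\mu(v)=x_\mu$ and $\beta_\mu(w)=\xi_\mu$. This is also possible with prescribed independent forms when $N\geq m+2$, because their common kernel has dimension at least two. By Lemma \ref{jets} and \eqref{tensor},
\begin{equation}\label{pos}
a\cdot\eta+\sigma>0\quad\text{for every $\eta$ satisfying \eqref{feas}.}
\end{equation}
The choice $\xi=0$, $\eta=e$ shows that $a\neq0$. Returning to an arbitrary $\xi$, consider the compact set
\[
\Sigma=\{(c(q),q_x^\perp(\xi)):q\in\Q\}\cup\{(0,1)\}\subset\R^n\times\R .
\]
For large $R$, the vector $(Re,1)$ has positive scalar product with every element of $\Sigma$. So the convex hull of $\Sigma$ is compact and misses the origin, and the convex cone generated by $\Sigma$ is closed.

Suppose that $(a,\sigma)$ lies outside this cone. Then some $(\eta,\tau)$ has nonnegative product with $\Sigma$ and negative product with $(a,\sigma)$. After adding a small multiple of $(Re,1)$, its product with $\Sigma$ is positive. In particular $\tau>0$, and $\eta/\tau$ contradicts \eqref{pos}. Hence $(a,\sigma)$ belongs to the cone. This is \eqref{Q}, with $J\geq1$ because $a\neq0$.
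\end{proof}

We say that $L$ {\em satisfies} \eqref{Q} at $x$ when (iii) holds.

\begin{rem}\label{root}
(1) One may replace $L$ by $\Phi=\sqrt L$ in \eqref{Q}, both in $a$ and in the Hessian. Indeed, $L_{,k}=2\Phi\Phi_{,k}$, the minimum of $\Hess L$ on the line $\xi+\R x$ is $2\Phi\Hess\Phi(\xi,\xi)$, and $q_x^\perp$ is constant on that line. Then $\xi$ matters only modulo $x$.

(2) By \eqref{perp}, the map $q\mapsto q_x^\perp(\xi)$ is superadditive. So a bound which is a positive combination of the others can be omitted from \eqref{Q}.
\end{rem}

\begin{cor}\label{converse}
In any fixed dimension $N\geq2$, the tensor $g_v$ is positive definite for all systems with $\F(v)=x$ if and only if {\rm (A), (B)} and {\rm (C)} hold at $x$.
\end{cor}

\begin{proof}
For $\Q_0$, the vectors $c(q)$ form the standard basis of $\R^n$ and every $q_x^\perp$ is zero.
\end{proof}

In large dimension the necessity is much stronger. This explains why our bounds are imposed on the fundamental tensors, and not merely on the values of the system.

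\begin{prop}\label{stable}
Let $\F$ be any system of Minkowski norms and linear forms on a space of dimension $N>n+m$. Suppose that one of {\rm (A), (B), (C)} fails at $x=\F(v)\in B$. Then there are such systems, arbitrarily $C^1$-close to $\F$ on the unit sphere and with value $x$ at $v$, for which $g_v$ is not positive definite.
\end{prop}

\begin{proof}
There are $\xi\in\R^{n+m}$ and $\eta\in\R^n_+$ with $a\cdot\eta+\Hess L(\xi,\xi)\leq0$. Take $w\neq0$ in $\ker P_v$, and a linear form $\omega$ with $\omega(v)=0$ and $\omega(w)=1$. For small $\varepsilon>0$, the system $\F+\varepsilon\,\omega\,\xi$ still consists of Minkowski norms and forms, and it has $P_vw=\varepsilon\xi$. By \eqref{tensor}, it remains to modify its norms so that $\eta_v(w)=\varepsilon^2\eta$, keeping their first derivatives at $v$.

We use a logarithmic cut-off, a standard device (see \cite{BH}). Let $F_k$ be one of these norms, and put $u(y)=F_k(v+y)$ for $y$ in a hyperplane which contains $w$ but not $v$. Let $H$ be the Hessian of $u$ at $0$, and choose $\kappa>-1$ with $(1+\kappa)x_kH(w,w)=\varepsilon^2\eta_k$. Take a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Replace $u$ by
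\[
u(y)+\tfrac\kappa2\,\chi(\delta\log|y|)\,H(y,y),
\]
and extend the change homogeneously. It is supported in $|y|\leq \exp(-1/\delta)$ and tends to zero in $C^1$ as $\delta\to0^+$. On this ball the new Hessian is $(1+\kappa\chi)H+o(1)$, which is positive definite for small $\delta$. At $y=0$ it equals $(1+\kappa)H$, as required.
\end{proof}

\subsection{The case of one metric}
Let $n=1$ and write $F=F_1\phi(s)$, where $\phi>0$ and $s=(\beta_\mu/F_1)\in\R^m$. Put $\rho=\phi-s\cdot\nabla\phi$.

\begin{cor}\label{one}
(a) Let $|s_\mu|<b_\mu$ for all $\mu$. The tensor $g_v$ is positive definite for all systems with this value of $s$ and $\|\beta_\mu\|_{g^1_v}<b_\mu$ if and only if
\[
\rho>0,\qquad \Hess\phi(\zeta,\zeta)+\rho\,\max_\mu\frac{\zeta_\mu^2}{b_\mu^2-s_\mu^2}\geq0\quad\text{for all }\zeta\in\R^m .
\]
(b) Let $D$ be a symmetric matrix with $D>ss^T$. The tensor $g_v$ is positive definite for all systems with this value of $s$ whose forms have $g^1_v$-Gram matrix less than $D$ if and only if
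\[
\rho>0,\qquad\Hess\phi+\rho\,(D-ss^T)^{-1}\geq0 .
\]
\end{cor}

\begin{proof}
Write $x=(x_1,y)$. Besides $x_1^2$, the bounds are $x_1^2-y_\mu^2/b_\mu^2$ in (a) and $x_1^2-y^TD^{-1}y$ in (b). All of them have $c(q)=1$. By Remark \ref{root} we can use $\Phi=x_1\phi(y/x_1)$, $x=(1,s)$ and $\xi=(0,\zeta)$. Then \eqref{Q} says that $\rho>0$ and $\Hess\phi(\zeta,\zeta)\geq\rho\min_qq_x^\perp(\xi)$. For $q=x_1^2-y^TCy$,
\[
-q_x^\perp(\xi)=\zeta^TC\zeta+\frac{(s^TC\zeta)^2}{1-s^TCs}.
\]
This is $\zeta_\mu^2/(b_\mu^2-s_\mu^2)$ in (a), and $\zeta^T(D-ss^T)^{-1}\zeta$ in (b).
\end{proof}

\subsection{The case of two metrics}
Let $n=2$, $m=0$ and $F=F_1\phi(s)$, where $\phi>0$ and $s=F_2/F_1$. For constants $0<\kappa_-\leq\kappa_+$ define
\begin{align*}
\rho_\pm&=\phi+(\kappa_\pm^2-s^2)\,\dot\phi/s,\\
\Delta\phi&=s^2\phi+\frac{\kappa_-^2\kappa_+^2-s^4}{s}\,\dot\phi+(s^2-\kappa_-^2)(\kappa_+^2-s^2)\,\ddot\phi .
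\end{align*}

\begin{cor}\label{pinch}
Let $\kappa_-<s<\kappa_+$. The tensor $g_v$ is positive definite for all pairs with this value of $s$ and $\kappa_-^2g_v^1<g_v^2<\kappa_+^2g_v^1$ if and only if $\rho_-\geq0$, $\rho_+\geq0$ and $\Delta\phi\geq0$ at $s$.
\end{cor}

\begin{proof}
By Remark \ref{root}, we only need the bounds $q_-=x_2^2-\kappa_-^2x_1^2$ and $q_+=\kappa_+^2x_1^2-x_2^2$, with $x=(1,s)$ and $\xi=(0,1)$. The first part of \eqref{Q} determines the multipliers:
\[
\Big(\phi-s\dot\phi,\ \frac{\dot\phi}s\Big)=\frac{\rho_+\,c(q_-)+\rho_-\,c(q_+)}{\kappa_+^2-\kappa_-^2}.
\]
So we need $\rho_\pm\geq0$. They cannot both vanish, since $\phi$ is a convex combination of them. As $(q_\pm)_x^\perp(\xi)=-\kappa_\pm^2/|\kappa_\pm^2-s^2|$, the second part of \eqref{Q} reads
\[
\ddot\phi+\frac1{\kappa_+^2-\kappa_-^2}\left(\frac{\kappa_-^2\rho_+}{s^2-\kappa_-^2}+\frac{\kappa_+^2\rho_-}{\kappa_+^2-s^2}\right)\geq0 .
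\]
Multiplied by $(s^2-\kappa_-^2)(\kappa_+^2-s^2)$, the left-hand side becomes $\Delta\phi$.
\end{proof}

For Riemannian metrics we can characterize each individual pair, and the first two inequalities become superfluous.

\begin{thm}\label{two}
Let $\alpha_1,\alpha_2$ be Euclidean norms in dimension $N\geq2$, and let $\kappa_-$ and $\kappa_+$ be the minimum and the maximum of $\alpha_2/\alpha_1$. Let $\phi$ be smooth and positive near $[\kappa_-,\kappa_+]$. Then $F=\alpha_1\phi(\alpha_2/\alpha_1)$ is a Minkowski norm if and only if $\Delta\phi>0$ on $[\kappa_-,\kappa_+]$.
\end{thm}

\begin{proof}
The case $\kappa_-=\kappa_+$ is trivial. Otherwise, two extreme eigenvectors span a plane $\Pi$ on which $\alpha_1^2=y_1^2+y_2^2$ and $\alpha_2^2=\kappa_-^2y_1^2+\kappa_+^2y_2^2$. Along its $\alpha_1$-unit circle, with angle $\theta$, the ratio $s(\theta)$ covers $[\kappa_-,\kappa_+]$ and satisfies
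\[
s'^2=\frac{(s^2-\kappa_-^2)(\kappa_+^2-s^2)}{s^2},\qquad s''=\frac{\kappa_-^2\kappa_+^2-s^4}{s^3}.
\]
For $f(\theta)=\phi(s(\theta))$ this gives $s^2(f+f'')=\Delta\phi$. Hence $F|_\Pi$ is a Minkowski norm if and only if $\Delta\phi>0$ on $[\kappa_-,\kappa_+]$. In particular, the condition is necessary.

Assume that it holds. On $\Pi$ we have $\partial_1F=y_1\rho_-/\alpha_1$, and $\partial_1^2F>0$ when $y_2\neq0$. Thus, at the point $(y_1,1)$,
\[
\rho_-=\alpha_1\int_0^1\partial_1^2F(ty_1,1)\,dt>0 .
\]
These points give all $s\in(\kappa_-,\kappa_+]$, and $\rho_-=\phi>0$ at $s=\kappa_-$. In the same way, $\rho_+>0$ on $[\kappa_-,\kappa_+]$. By compactness, $\rho_\pm$ and $\Delta\phi$ remain positive on this interval when, in their definitions, $\kappa_-$ is slightly decreased and $\kappa_+$ slightly increased. Corollary \ref{pinch}, with the new constants, applies at every nonzero vector.
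\end{proof}

The case of only two eigenvalues corresponds to the $(\alpha_1,\alpha_2)$-metrics of \cite{DX}. The plane $\Pi$ was used in \cite{AB} for $\phi(s)=s^2$.

\subsection{Some examples}

\begin{exe}
Let $F=\alpha_1^{1-t}\alpha_2^t$ and $\kappa=\kappa_+/\kappa_-$. Condition (B) fails for $0<t<1$, and (A) fails for $t>1$. With $y=s^2$,
\[
s^{2-t}\Delta\phi=(1-t)y^2+t\kappa_-^2\kappa_+^2-t(1-t)(y-\kappa_-^2)(\kappa_+^2-y).
\]
For $0<t<1$ this quadratic is positive outside $(\kappa_-^2,\kappa_+^2)$, so the condition is that its discriminant be negative. For $t>1$ it is concave, so only the endpoints matter. Therefore, in every dimension, $F$ is a Minkowski norm if and only if
\[
\kappa+\frac1\kappa<2\sqrt{\frac{(1+t)(2-t)}{t(1-t)}}\quad(0<t<1),\qquad\quad\kappa^2<\frac t{t-1}\quad(t>1).
\]
For $t=2$ this is \cite[Theorem 2.2]{AB}. For $t=1/2$ we get $\kappa^2<17+12\sqrt2$, the threshold found in \cite{LS} for the convexity of a product of two quadratic forms.
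\end{exe}

\begin{exe}
The multipliers in \eqref{Q} must be allowed to depend on $\xi$. In Corollary \ref{one}(a) take $m=3$, $b_\mu=1$, $s=0$, $\phi(0)=1$ and
\[
\Hess\phi(\zeta,\zeta)=-\tfrac18\sum_{\mu<\nu}(\zeta_\mu-\zeta_\nu)^2 .
\]
The criterion holds, since the sum is at most $8\max_\mu\zeta_\mu^2$. Constant multipliers would give $\sum\lambda_\mu\zeta_\mu^2\geq-\Hess\phi(\zeta,\zeta)$ with $\sum\lambda_\mu\leq1$. Adding this inequality over the three permutations of $(2,-1,-1)$ would yield $6\geq27/4$.
\end{exe}

\begin{exe}\label{three}
In Theorem \ref{two}, the answer depends only on $L$ and on the range of the system. This is false for three metrics. On $\R^3$ consider
\[
Q_1=(v_1+iv_2)^2,\qquad Q_2=2v_3(v_1+iv_2).
\]
For $Q=Q_1$ or $Q_2$, put $\alpha_1=|v|$, $\alpha_2^2=2|v|^2+\operatorname{Re}Q$ and $\alpha_3^2=2|v|^2+\operatorname{Im}Q$. In both cases $\sigma=Q/|v|^2$ covers the closed unit disc. So the two systems have the same range and obey the same bounds. For an integer $j\geq2$ let
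\[
F=|v|\Big(1+\frac{\operatorname{Re}\sigma^j}{3j^2}\Big),
\]
which is the same function of $\alpha_1,\alpha_2,\alpha_3$ in both cases. It is a Minkowski norm if and only if its restriction $f$ to each unit-speed great circle satisfies $f+f''>0$.

For $Q_1$, on the circle $v_3=0$ we have $f=1+\cos(2j\theta)/(3j^2)$, and $f+f''<0$ at $\theta=0$.

For $Q_2$, spherical coordinates give $\sigma=e^{i\varphi}\sin2\vartheta$. Its derivatives along the two unit coordinate directions are orthogonal, with moduli $2|\cos2\vartheta|$ and $2|\cos\vartheta|$. So, on any great circle,
\[
|\sigma'|^2\leq2+2\sqrt{1-|\sigma|^2}.
\]
Also $|\sigma''|\leq4$, because $\sigma''=2Q_2(v')-2Q_2(v)$. As $\max_{0\leq r\leq1}r^{j-2}\sqrt{1-r^2}\to0$, we obtain $|(\sigma^j)''|\leq(2+o(1))j^2$ uniformly. Hence $f+f''\geq\frac13-o(1)$, and $F$ is a Minkowski norm for large $j$.
\end{exe}

\subsection{Appendix}
Chern and Shen \cite[Lemma 1.1.2]{CS} proved that $\alpha\phi(\beta/\alpha)$ is a Minkowski norm for all Euclidean $\alpha$ and all $\beta$ with $\|\beta\|_\alpha<b_0$ if and only if
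\[
\phi-s\dot\phi+(b^2-s^2)\ddot\phi>0\qquad\text{whenever }|s|\leq b<b_0 .
\]
This expression is affine in $b^2$. So their condition amounts to $\rho>0$ and $\rho+(b_0^2-s^2)\ddot\phi\geq0$, which is Corollary \ref{one} for $m=1$.

In \cite[\S1.2]{RW} the same criterion is stated for an arbitrary Minkowski norm $F_1$. Corollary \ref{one} confirms it when the size of $\beta$ is measured with all the tensors $g^1_v$. For $N\geq3$ the dual norm of $F_1$ cannot be used instead. Indeed, the inequality $|\beta|<b_0F_1$ survives $C^1$-small perturbations, so Proposition \ref{stable} then forces $\ddot\phi\geq0$.

\section{Classifying local operations}\label{s4}

\subsection{Definition and order}
Fix an open conic set $A\subset TM\setminus0$, one-forms $\beta_\mu$ and a family of bounds $\Q$. Let $\cS$ be the set of $n$-tuples of conic Finsler metrics on $A$ which, together with these forms, obey $\Q$ at every vector. For $\Q=\Q_0$ it contains all the tuples. We identify a tuple with $E=(F_1^2,\dots,F_n^2)$. Since \eqref{qhat} is affine in $E$ and $\Q$ is compact:
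\begin{itemize}
\item[(S1)] $\cS$ is convex, also for coefficients which are smooth functions on $M$;
\item[(S2)] an element of $\cS$ stays in $\cS$ under sufficiently $C^2$-small homogeneous perturbations supported in a given compact subset of $A/\R_+$.
\end{itemize}

\begin{defi}
A {\em local operation} is a map $\cO$ from $\cS$ to the conic Finsler metrics on $A$ such that, if $E$ and $E'$ agree on an open conic set, then so do $\cO(E)$ and $\cO(E')$.
\end{defi}

\begin{thm}\label{zero}
Every local operation has order zero: if $E,E'\in\cS$ and $E(v_0)=E'(v_0)$, then $\cO(E)(v_0)=\cO(E')(v_0)$.
\end{thm}

\begin{proof}
Put $W=E'-E$, $E^t=E+tW\in\cS$ and $f(t)=\cO(E^t)(v_0)$ for $t\in[0,1]$. We show that $f$ is differentiable with zero derivative. Fix $t$.

Choose natural coordinates on $TM$ in which the fibre coordinates of $v_0$ are $(0,\dots,0,1)$. Near the ray of $v_0$, a homogeneous function is determined by its restriction to the slice where the last fibre coordinate is $1$. Let $z\in\R^{2N-1}$ be the remaining coordinates, centred at $v_0$ and ordered so that the $z_1$-axis is a straight line in the fibre. Take a smooth function $\chi(z)$, equal to $1$ near $0$, with compact support in the open unit ball.

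Since $W(v_0)=0$, we have $|W|=O(\varepsilon)$ on $|z|\leq\varepsilon$. Hence there is a constant $C$ with
\[
\|\chi(z/\varepsilon)\,W\|_{C^2}\leq C/\varepsilon\qquad\text{for all small }\varepsilon>0 .
\]
For small $\tau\neq0$ with $t+\tau\in[0,1]$, put $\varepsilon=R|\tau|$ and
\[
\tilde E=E^t+\tau\,\chi(z/\varepsilon)\,W .
\]
The perturbation has $C^2$-norm at most $C/R$. By (S2), we can fix $R$, independent of $\tau$, so that $\tilde E\in\cS$.

Let $u(r)$ and $\tilde u(r)$ be the restrictions of $\cO(E^t)$ and $\cO(\tilde E)$ to the $z_1$-axis, for $|r|\leq2\varepsilon$. By locality,
\[
\tilde u(0)=f(t+\tau),\qquad\tilde u(r)=u(r)\quad\text{for }|r|\geq\varepsilon .
\]
The function $\tilde u$ is convex, because $\cO(\tilde E)$ is a conic Finsler metric. Therefore
\[
2u(\varepsilon)-u(2\varepsilon)\leq\tilde u(0)\leq\tfrac12\big(u(\varepsilon)+u(-\varepsilon)\big).
\]
Now $u$ is smooth and does not depend on $\tau$, so both ends are $u(0)+O(\varepsilon^2)$. Thus $f(t+\tau)=f(t)+O(\tau^2)$. It follows that $f'\equiv0$ and $f(0)=f(1)$.
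\end{proof}

So $\cO(E)(v)$ is a function of $v$ and of $F_1(v),\dots,F_n(v)$. In a chart, this is an expression \eqref{comb} whose forms are the differentials of the coordinates, although nothing has been said yet about the smoothness of $L$.

\subsection{Invariant operations}
From now on $A=TM\setminus0$, the forms are linearly independent at each point, and $N\geq m+2$. These last two assumptions are void when $m=0$. A {\em symmetry} is a vector bundle automorphism $\psi$ of $TM$, over the identity, with $\beta_\mu\circ\psi=\beta_\mu$ for all $\mu$. An operation is {\em invariant} if $\cO(E\circ\psi)=\cO(E)\circ\psi$ for all symmetries.

Near any $p\in M$ we choose a trivialization with fibre coordinates $(y,z)\in\R^m\times\R^{N-m}$ such that $y=(\beta_\mu)$.

\begin{lemma}\label{models}
\begin{enumerate}[(i)]
\item Two nonzero vectors of $T_pM$ with the same $y$ are related by a symmetry.
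\item Any Euclidean system on $T_pM$ which has the given forms and obeys $\Q$ extends to an element of $\cS$ which is constant near $p$ in the trivialization.
\item For $x\in B_\Q$ and $y_0=(x_\mu)$, some Euclidean system as in (ii) is invariant under rotations of $z$ and takes the value $x$ at $(y_0,z)$ when $|z|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The maps $(y,z)\mapsto(y,Cz+Dy)$ with $\det C>0$ form a connected group. As $N-m\geq2$, it is transitive on the nonzero vectors with a given $y$. Each of its elements extends to a symmetry, by composing a path from the identity with a bump function on $M$.

(ii) For a Riemannian norm $\alpha$ and a sufficiently large smooth function $R$ on $M$, the tuple $(Re_k\alpha^2)_k$ belongs to $\cS$. Glue it to the constant extension by means of a bump function, as in (S1).

(iii) If $y_0=0$, take $F_k^2=Re_k|y|^2+x_k^2|z|^2$. Otherwise, write $y=sy_0+y'$ with $y'\perp y_0$, and take
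\[
F_k^2=(x_k^2-\varepsilon e_k)s^2+Re_k|y'|^2+\varepsilon e_k|z|^2 .
\]
As in Lemma \ref{jets}, all the forms $\hat q$ are positive definite for small $\varepsilon>0$ and large $R$.
\end{proof}

We shall use Boman's theorem \cite{Bo}: a real function on a manifold is smooth if its composition with every smooth curve is smooth.

\begin{thm}\label{class}
The invariant local operations on $\cS$ are exactly the combinations \eqref{comb} in which $L:B_\Q\times M\to\R_+$ is smooth, is positively homogeneous of degree two, and satisfies \eqref{Q} at every point. The function $L$ is unique. In the absence of bounds, they are exactly the combinations satisfying {\rm (A), (B)} and {\rm (C)}.
\end{thm}

\begin{proof}
Such a combination is clearly local and invariant, and it yields Finsler metrics by Theorem \ref{main}.

Conversely, let $\cO$ be local and invariant. Write $\F$ for the system formed by $E\in\cS$ and the fixed forms. By Lemma \ref{models}(ii) and (iii), every $(x,p)\in B_\Q\times M$ equals $(\F(v),\pi(v))$ for some $E$ and $v$. If $E',v'$ give the same pair, choose a symmetry with $\psi(v)=v'$. Then, by invariance and Theorem \ref{zero},
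\[
\cO(E')(v')=\cO(E'\circ\psi)(v)=\cO(E)(v).
\]
So there is a unique function $L$ with $\cO(E)(v)^2=L(\F(v),\pi(v))$. It is positive and homogeneous of degree two.

To see that $L$ is smooth, let $(x(r),p(r))$ be a smooth curve in $B_\Q\times M$, and put $y(r)=(x_\mu(r))$. It suffices to work near $r=0$. Take $E\in\cS$ given by Lemma \ref{models}(ii) and (iii) for $x(0)$ and $p(0)$. For large $R$ and $|\theta|\leq1$, consider the vector $v(\theta)$ at $p(\theta/R)$ with coordinates
\[
y=y(\theta/R),\qquad z=(\cos\theta,\sin\theta,0,\dots,0).
\]
By rotational invariance, $f_k(\theta)=x_k(\theta/R)^2/E_k(v(\theta))$ is a fixed smooth function of $\theta/R$, equal to $1$ at $0$. Hence $f_k\to1$ in $C^2([-1,1])$ as $R\to\infty$.

Near $v(0)$, regard $\theta$ as the polar angle of $(z_1,z_2)$, which is a smooth function on $A/\R_+$. Fix a bump function $\chi$ on $A/\R_+$, equal to $1$ near $v(0)$ and with small compact support. By (S2), the tuple
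\[
\tilde E_k=\big(1+\chi\cdot(f_k(\theta)-1)\big)E_k
\]
belongs to $\cS$ for large $R$. Its system takes the value $x(\theta/R)$ at $v(\theta)$ for small $\theta$. So
\[
L(x(r),p(r))=\cO(\tilde E)(v(Rr))^2
\]
is smooth near $r=0$, and Boman's theorem shows that $L$ is smooth.

Finally, by Lemma \ref{models}(ii), the function $L(\cdot,p)$ gives a Minkowski norm for every Euclidean system on $T_pM$ which has the given forms and obeys $\Q$. Theorem \ref{main}, with fixed forms, yields \eqref{Q}. For $\Q_0$ this is (A)--(C), as in Corollary \ref{converse}.
\end{proof}

\begin{rem}
Locality cannot be dropped: the symmetrization $F(v)+F(-v)$ of \cite[Corollary 4.6]{JS} is invariant, but it is not of order zero. Neither can invariance be dropped from Theorem \ref{class}, as one sees by adding a fixed Finsler metric.
\end{rem}

\end{document}
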